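\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}[section]
\newtheorem{co}[pr]{Corollary}
\newtheorem{te}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[pr]{Definition}
\newtheorem{ex}[pr]{Example}
\newtheorem{que}[pr]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\C}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Non-elementary co-Frobenius Hopf algebras]{Co-Frobenius Hopf algebras that are not finite over a cosemisimple part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Cuadra and Etingof asked whether every co-Frobenius Hopf algebra is an extension, of some sort, of a finite dimensional and a cosemisimple Hopf algebra. We show that the answer is negative, even if extensions may be iterated, may have coideal subalgebras as kernels, and may be combined with cocycle deformations and with passage to Hopf subalgebras. The counterexamples are quantum function algebras attached to Nichols algebras of diagonal type. They include forms of the quantum supergroups of types $\mathfrak{osp}(2m+1|2n)$ and $D(2,1;\alpha)$ at generic parameters. They have no non-trivial Hopf subalgebras and no non-trivial finite dimensional coideal subalgebras. Moreover every simple algebra in their category of finite dimensional comodules is Azumaya, so this category is alone in its Morita class.
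\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A Hopf algebra is \emph{co-Frobenius} if it carries a non-zero left integral, the algebraic counterpart of a Haar measure. There are two classical reasons for an integral to exist: finite dimension and cosemisimplicity. Attempts to describe all co-Frobenius Hopf algebras have been guided by the expectation that there is no third reason, so that each of them should be in some way finite over a cosemisimple part.

\medbreak
The evidence for this is substantial. In characteristic $0$, the function algebra of an algebraic group has an integral only if it is cosemisimple \cite{Su}. Andruskiewitsch and D\u asc\u alescu \cite{AD} showed that a Hopf algebra whose coradical is a Hopf subalgebra is co-Frobenius exactly when its diagram is finite dimensional; see also \cite{AC}. They obtained the integral on a quantum function algebra at a root of one from its finiteness over a cosemisimple Hopf subalgebra. They also conjectured that the coradical filtration of a co-Frobenius Hopf algebra is always finite, and Andruskiewitsch, Cuadra and Etingof proved this in \cite{ACE}. The latter paper shows, on the other hand, that a co-Frobenius Hopf algebra need not be a finite module over its Hopf socle, answering a question from \cite{AD}. But its examples still fit in an exact sequence with finite dimensional kernel and cosemisimple cokernel, and the structure problem was left in the following form.

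\begin{que}[{\cite[Introduction]{ACE}}]\label{qACE}
Is every co-Frobenius Hopf algebra an extension of some sort of a finite dimensional and a cosemisimple Hopf algebra?
\end{que}

The sorts of extension named in \cite{ACE} are short exact sequences and bosonizations, and it is pointed out there that kernels should be allowed to be coideal subalgebras. We allow all of these and more, and we allow them to be iterated. If $E$ is a Hopf algebra and $\pi:E\to Q$ is a coalgebra map, we write
\[
E^{\pi}=\{x\in E:\ \pi(x_1)\ot x_2=\pi(1)\ot x\}
\]
for the space of coinvariants. Two Hopf algebras are \emph{monoidally equivalent} if their categories of finite dimensional comodules are equivalent as linear monoidal categories; cocycle deformations are an instance.

\begin{de}\label{elem}
The class of \emph{elementary} Hopf algebras is the smallest class of co-Frobenius Hopf algebras that contains the finite dimensional and the cosemisimple ones, and contains a co-Frobenius Hopf algebra $E$ in each of the following cases.
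\begin{enumerate}
\item[(E1)] There is a Hopf algebra map $\pi:E\to Q$ with $Q$ elementary, such that $E^\pi$ is finite dimensional or lies in an elementary Hopf subalgebra of $E$.
\item[(E2)] $E$ is faithfully flat over an elementary Hopf subalgebra $K$, and the coalgebra $E/EK^+$ is finite dimensional or cosemisimple.
\item[(E3)] $E$ is monoidally equivalent to an elementary Hopf algebra.
\item[(E4)] $E$ is a directed union of elementary Hopf subalgebras.
\end{enumerate}
\end{de}

The name is borrowed from elementary amenable groups. Case (E1) covers Hopf subalgebras, exact sequences, and bosonizations $R\# K$ with $R$ finite dimensional. In particular it covers the examples of \cite{ACE} just mentioned, and the bosonized function algebras of supergroups with reductive even part. Case (E2) covers bosonizations $R\#K$ with $R$ cosemisimple, the co-Frobenius Hopf algebras whose coradical is a Hopf subalgebra, and the quantum function algebras at roots of one. The main result of this paper is the following.

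\begin{te}\label{A}
Over any algebraically closed field of characteristic $0$ there are finitely generated co-Frobenius Hopf algebras that are not elementary. Namely, the Hopf algebra $H_\chi$ is of this kind for every mixed bicharacter $\chi$.
\end{te}

A bicharacter $\chi$ on $\Z^\theta$ determines a Nichols algebra of diagonal type. We call $\chi$ \emph{mixed} if its diagram is connected, its root system is finite, and the roots $\beta$ with $\chi(\beta,\beta)$ of infinite order span $\mathbb Q^\theta$ but are not all the roots. The Hopf algebra $H_\chi$ consists of the matrix coefficients of the finite dimensional weight modules over the corresponding Drinfeld double. Precise definitions are in Section \ref{setup}. The first example has braiding matrix
\[
q_{11}=-1,\qquad q_{12}q_{21}=q^{-2},\qquad q_{22}=q,
\]
with $q$ not a root of one, and corresponds to $\mathfrak{osp}(3|2)$.

We deduce Theorem \ref{A} from a more precise statement.

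\begin{te}\label{B}
Let $\chi$ be mixed and let $H=H_\chi$.
\begin{enumerate}
\item $H$ is co-Frobenius, finitely generated, infinite dimensional and not cosemisimple.
\item The only Hopf subalgebras of $H$ are $k$ and $H$.
\item The only finite dimensional left or right coideal subalgebra of $H$ is $k$.
\item A Hopf algebra map $\pi$ from $H$ to a co-Frobenius Hopf algebra is injective whenever $H^\pi$ is finite dimensional.
\end{enumerate}
Assertions {\rm (1), (2)} and {\rm (4)} hold also for every Hopf algebra monoidally equivalent to $H$.
\end{te}

To control all the monoidally equivalent Hopf algebras at once, we study algebras in the braided category $\C$ of finite dimensional $H$-comodules. The outcome shows that Morita equivalence does not help with Question \ref{qACE} either.

\begin{te}\label{Cc}
Let $\chi$ be mixed. Every simple algebra $A$ in $\C$ is Azumaya: the functor $X\mapsto A\ot X$ is a monoidal equivalence from $\C$ to the category of $A$-bimodules in $\C$.
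\end{te}

These properties have no classical counterpart. If $G$ is a supergroup with reductive even part $G_0$, the functions on $G/G_0$ form a finite dimensional coideal subalgebra with cosemisimple quotient. After quantization, coideal subalgebras are governed by the Weyl groupoid, by a theorem of Heckenberger and Schneider \cite{HS}. For mixed $\chi$ this forces the non-zero highest weights of a finite dimensional coideal subalgebra into an open half-space containing no dominant weight.

\medbreak
It is well known that the even part of a type II Lie superalgebra has no evident counterpart among the Hopf subalgebras of its quantization. Scheunert and Zhang \cite{SZ} constructed integrals on the quantum supergroups of type I, and expected their method to fail in the orthosymplectic case. Theorem \ref{B} shows that for $H_\chi$ no reduction to a cosemisimple even part exists, even after twisting. The existence of the integral on $H_\chi$ is what the theory of typical modules suggests, see \cite{AYY,Y}; we include a short proof but do not regard it as the new point. Non-semisimple braided \emph{finite} tensor categories without non-trivial commutative simple algebras are studied by Ostrik and Utiralova in \cite{OU}.

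\medbreak
Throughout, $k$ is algebraically closed of characteristic $0$, comodules are right comodules, and $\Ss$ denotes the antipode. By \cite[Theorem 1]{ACE}, a Hopf algebra is co-Frobenius if and only if it has a non-zero finite dimensional injective comodule, and then all its injective comodules are projective. The antipode of a co-Frobenius Hopf algebra is bijective, and its Hopf subalgebras are co-Frobenius. A comodule algebra is \emph{simple} if it has exactly two costable ideals, that is, ideals which are subcomodules.

We shall use the following results of Skryabin \cite[Proposition 3.7, Theorems 4.2 and 6.1]{Sk}. Let $E$ be a weakly finite Hopf algebra, and let $A$ be a finite dimensional $E$-comodule algebra.
\begin{enumerate}
\item[(S1)] The quotient of $A$ by the largest costable ideal contained in a given maximal ideal is simple. Consequently, if $A$ has no non-zero nilpotent costable ideal, then it is a product of simple comodule algebras.
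\item[(S2)] If $A$ is simple, then it is a Frobenius algebra.
\item[(S3)] Finite dimensional one-sided coideal subalgebras of $E$ are Frobenius algebras.
\end{enumerate}
The dual algebra of a coalgebra embeds in a product of finite dimensional algebras, so all its subalgebras are weakly finite. This will be the case whenever we apply (S1)--(S3).

\section{The Hopf algebra associated to a mixed bicharacter}\label{setup}

Let $\Lambda$ be a free abelian group with basis $\Pi_0=\{\alpha_1,\dots,\alpha_\theta\}$, and let $\chi:\Lambda\times\Lambda\to k^\times$ be a bicharacter. Put
\[
q_{ij}=\chi(\alpha_i,\alpha_j),\qquad q_\lambda=\chi(\lambda,\lambda),\qquad
\langle\lambda,\mu\rangle=\chi(\lambda,\mu)\chi(\mu,\lambda).
\]
The diagram of $\chi$ has an edge between $i\ne j$ when $\langle\alpha_i,\alpha_j\rangle\neq1$. We write $\xi^\mu$, $\mu\in\Lambda$, for the basis of the group algebra $k[\Lambda]$, and regard $k[\Lambda]$ as the algebra of functions on the torus $T=\Hom(\Lambda,k^\times)$.

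Let $U$ be the Drinfeld double associated to $\chi$ in \cite{H3}. It is generated by $e_i,f_i$, $1\le i\le\theta$, and by commuting group-likes $g_\mu,g'_\mu$, multiplicative in $\mu\in\Lambda$. These satisfy
\begin{gather*}
g_\mu e_i=\chi(\mu,\alpha_i)e_ig_\mu,\qquad g'_\mu e_i=\chi(\alpha_i,\mu)^{-1}e_ig'_\mu,\\
g_\mu f_i=\chi(\mu,\alpha_i)^{-1}f_ig_\mu,\qquad g'_\mu f_i=\chi(\alpha_i,\mu)f_ig'_\mu,\\
e_if_j-f_je_i=\delta_{ij}(g_{\alpha_i}-g'_{\alpha_i}),\\
\Delta(e_i)=e_i\ot1+g_{\alpha_i}\ot e_i,\qquad \Delta(f_i)=1\ot f_i+f_i\ot g'_{\alpha_i}.
\end{gather*}
There is a triangular decomposition $U=U^-\ot U^0\ot U^+$, where $U^0$ is spanned by the group-likes, and the subalgebras $U^+$ and $U^-$ generated by the $e_i$ and by the $f_i$ are Nichols algebras.

We assume that the root system $\Sigma=\Sigma_+\cup-\Sigma_+$ of $U^+$ is finite, and that $q_\beta\ne1$ for $\beta\in\Sigma$. Let $N_\beta\in\{2,3,\dots,\infty\}$ be the order of $q_\beta$, and put $P_\beta=\sum_{0\le j<N_\beta}\xi^{j\beta}$. We need four known facts. The first three are in \cite{H1} and \cite[Sections 3--6]{H3}, and the last is the main theorem of \cite{HS}, see Section 6 there.

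\begin{enumerate}
\item[(F1)] The Hilbert series of $U^\pm$ is $\prod_{\beta\in\Sigma_+}P_{\pm\beta}$.

\item[(F2)] The \emph{simple systems} are the bases $\Pi\subset\Sigma$ of $\Lambda$ obtained from $\Pi_0$ by iterating the reflections
\[
r_\beta\Pi=\{-\beta\}\cup\{\gamma+m_{\beta\gamma}\beta:\ \gamma\in\Pi,\ \gamma\ne\beta\},\qquad\beta\in\Pi.
\]
Here $m_{\beta\gamma}$ is the least $m\geq0$ such that $m=N_\beta-1$ or $q_\beta^m\langle\beta,\gamma\rangle=1$. Every root lies in a simple system, and $-\Pi_0$ is a simple system. Put $\Sigma^+_\Pi=\Sigma\cap\N\Pi$. Then $\Sigma=\Sigma_\Pi^+\cup-\Sigma_\Pi^+$, and $\Sigma^+_{r_\beta\Pi}$ is obtained from $\Sigma_\Pi^+$ by replacing $\beta$ with $-\beta$. The coordinates of the roots in the basis $\Pi$ depend only on the scalars $q_\beta$ and $\langle\beta,\gamma\rangle$, $\beta,\gamma\in\Pi$.

\item[(F3)] (Lusztig isomorphisms.) For each simple system $\Pi$ there are elements $e_\beta,f_\beta\in U$ of degrees $\pm\beta$, $\beta\in\Pi$, which together with $U^0$ present the \emph{algebra} $U$ as the double associated to $\chi$ and the basis $\Pi$. In particular there is a triangular decomposition for each $\Pi$, and $f_\beta^{N_\beta}=0$ if $N_\beta<\infty$.

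\item[(F4)] In a Nichols algebra of diagonal type with root system $\Sigma$, every $\Lambda$-graded one-sided coideal subalgebra has Hilbert series $\prod_{\beta\in\Sigma_+\setminus\Sigma^+_\Pi}P_\beta$ for some simple system $\Pi$.
\end{enumerate}
The statement in \cite{HS} concerns right coideal subalgebras; the antipode carries it to left ones. The roots, the simple systems and the $N_\beta$ do not change if $\chi$ is inverted or transposed.

\begin{de}
Let $\Phi=\{\beta\in\Sigma:N_\beta=\infty\}$ and $\Phi_+=\Phi\cap\Sigma_+$. We say that $\chi$ is \emph{mixed} if its diagram is connected, $\Phi$ spans $\Lambda\ot\mathbb Q$, and $\Phi\ne\Sigma$.
\end{de}

From now on $\chi$ is mixed. The first part of the next lemma is a known property of Cartan roots, cf.\ \cite{AA}.

\begin{lm}\label{roots}
The set $\Phi$ is a root system in the classical sense, with coroots determined by $\langle\beta,\mu\rangle=q_\beta^{\beta^\vee(\mu)}$. Its Weyl group $W$ preserves $\Lambda$, $\Sigma$ and $\langle\,,\rangle$. The form $\langle\,,\rangle$ is non-degenerate, and some $\alpha_i$ is not in $\Phi$.
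\end{lm}

\noindent{\bf Proof.} Let $\beta\in\Phi$ and choose a simple system $\Pi\ni\beta$. We have $\langle\beta,\beta\rangle=q_\beta^2$ and $\langle\beta,\gamma\rangle=q_\beta^{-m_{\beta\gamma}}$ for the other $\gamma\in\Pi$. Hence $\beta^\vee\in\Hom(\Lambda,\Z)$ is well defined, and the reflection $s_\beta(\mu)=\mu-\beta^\vee(\mu)\beta$ satisfies $s_\beta\Pi=r_\beta\Pi$. A direct computation gives $q_{s_\beta\mu}=q_\mu$, so $s_\beta$ also preserves $\langle\,,\rangle$. By (F2) it preserves $\Sigma$, and therefore $\Phi$. As $\Phi$ is finite and spans, it is a root system. Its coroots then span the dual space, which gives the non-degeneracy. If $\Pi_0\subset\Phi$, every simple system would lie in $\Phi$, contrary to $\Phi\ne\Sigma$. \qed

\medbreak
A weight $\lambda\in\Lambda$ is \emph{dominant} if $\beta^\vee(\lambda)\ge0$ for all $\beta\in\Phi_+$. Let $\hgt_\Pi:\Lambda\to\Z$ be the linear form with value $1$ on the elements of $\Pi$, and let $\hgt=\hgt_{\Pi_0}$. Dominant weights are non-negative rational combinations of elements of $\Phi_+$. Thus
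\begin{equation}\label{halfspace}
\hgt_\Pi(\lambda)>0\quad\text{if $\lambda\neq0$ is dominant and $\Phi_+\subset\Sigma^+_\Pi$.}
\end{equation}

A \emph{weight module} is a $U$-module $X=\bigoplus_{\mu\in\Lambda}X_\mu$ such that $g_\nu$ and $g'_\nu$ act on $X_\mu$ by $\chi(\nu,\mu)$ and $\chi(\mu,\nu)^{-1}$. By Lemma \ref{roots}, the grading is determined by the action. Let $\C$ be the category of finite dimensional weight modules. It is closed under subquotients, tensor products and duals.

\begin{de}
$H=H_\chi\subset U^\circ$ is the Hopf algebra spanned by the matrix coefficients of the objects of $\C$.
\end{de}

Thus $H$ is weakly finite, and $\C$ is the category of finite dimensional $H$-comodules. We put $\ch X=\sum_\mu\dim X_\mu\,\xi^\mu$. We denote by $M(\lambda)$ the Verma module of highest weight $\lambda\in\Lambda$ and by $L(\lambda)$ its simple quotient. The simple objects of $\C$ are the finite dimensional $L(\lambda)$.

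If $\beta$ belongs to a simple system and $v$ is a vector of weight $\mu$ with $e_\beta v=0$, the relations give
\begin{equation}\label{rank1}
e_\beta f_\beta^nv=\chi(\mu,\beta)^{-1}(1+q_\beta+\dots+q_\beta^{n-1})\bigl(q_\beta^{1-n}\langle\beta,\mu\rangle-1\bigr)f_\beta^{n-1}v.
\end{equation}
As for $\mathfrak{sl}_2$, it follows that the characters of objects of $\C$ are $W$-invariant, and that their highest weights are dominant.

Finally, the $R$-matrix of the double (see \cite{AY}) gives natural isomorphisms of $U$-modules $c=c_{X,Y}:X\ot Y\to Y\ot X$, for weight modules $X$ and $Y$ at least one of which is finite dimensional. They make $\C$ a braided category, and
\begin{equation}\label{braid}
c(x\ot y)\in\chi(\lambda,\mu)\,y\ot x+\sum_{0\ne\nu\in\N\Pi_0}Y_{\mu+\nu}\ot X_{\lambda-\nu}
\qquad(x\in X_\lambda,\ y\in Y_\mu).
\end{equation}

\section{Injective comodules and Hopf subalgebras}\label{inj}

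Let us say that $\lambda\in\Lambda$ is \emph{$n$-deep} if $\beta^\vee(\lambda)\ge n$ for all $\beta\in\Phi_+$. We first produce enough objects of $\C$, by the reflection method of \cite{AYY}.

\begin{lm}\label{deep}
There is $n$ such that $L(\lambda)$ is finite dimensional for every $n$-deep $\lambda$.
\end{lm}

\noindent{\bf Proof.} Fix simple systems $\Pi_0,\Pi_1,\dots,\Pi_s=-\Pi_0$, each a reflection of the preceding one. We show by induction on $j$ that, if $\lambda$ is deep enough, $L(\lambda)$ contains a highest weight vector $v_j$ for $\Pi_j$ with the following property. There is $w_j\in W$ with $\Phi\cap\Sigma^+_{\Pi_j}=w_j\Phi_+$, such that the weight $\lambda_j$ of $v_j$ differs from $w_j\lambda$ by an element of a finite set independent of $\lambda$.

Let $\Pi_{j+1}=r_\beta\Pi_j$. If $\beta\notin\Phi$, let $m<N_\beta$ be the largest integer with $f_\beta^mv_j\neq0$, and put $w_{j+1}=w_j$. If $\beta\in\Phi$, then $\beta\in w_j\Phi_+$, so $m:=\beta^\vee(\lambda_j)\ge0$ for $\lambda$ deep enough. By \eqref{rank1}, $f_\beta^mv_j\ne0$ and $f_\beta^{m+1}v_j$ is killed by all $e_\gamma$, $\gamma\in\Pi_j$. Hence $f_\beta^{m+1}v_j=0$, because $L(\lambda)$ is simple. In this case put $w_{j+1}=s_\beta w_j$.

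In both cases let $v_{j+1}=f_\beta^mv_j$. The weights of $L(\lambda)$ lie in $\lambda_j-\N\Pi_j$, and $\lambda_j-(m+1)\beta$ is not one of them. So $\lambda_{j+1}+\gamma$ is not a weight for any $\gamma\in\Pi_{j+1}$. This completes the induction.

Now $v_s$ is a lowest weight vector for $\Pi_0$. Hence $L(\lambda)$ has finitely many weights, each of finite multiplicity. \qed

\medbreak
Let $\rho\in T$ be given by $\rho(\alpha_i)=q_{ii}$, and let it act on $X_\mu$ by $\rho(\mu)$. On weight modules, $\Ss^2(u)$ acts as $\rho^{-1}u\rho$. Therefore, for $X\in\C$ with dual bases $(x_i)$ and $(x^i)$, the map
\[
\eta_X:k\to X^*\ot X,\qquad 1\mapsto\sum x^i\ot\rho x_i,
\]
is $U$-linear. Its composite with the evaluation $\mathrm{ev}_X$ is the scalar $(\ch X)(\rho)$. The usual Drinfeld--Reshetikhin construction gives a natural endomorphism
\[
z_X=(\mathrm{ev}_X\ot\id)(\id\ot c_{Y,X}c_{X,Y})(\eta_X\ot\id)
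\]
of every weight module $Y$. By \eqref{braid}, $z_X$ acts on a highest weight module of highest weight $\lambda$ by the scalar $(\ch X)(t_\lambda)$, where
\[
t_\lambda\in T,\qquad t_\lambda(\nu)=\rho(\nu)\langle\lambda,\nu\rangle.
\]
Write $\lambda\sim\mu$ if $(\ch X)(t_\lambda)=(\ch X)(t_\mu)$ for all $X\in\C$. If $L(\mu)$ is a subquotient of $M(\lambda)$, then $\mu\sim\lambda$.

\begin{lm}\label{separate}
There are an integer $n\ge 0$ and $0\ne F\in k[\Lambda]$ with the following property. If $\lambda$ is $n$-deep and $F(t_\lambda)\ne0$, then $L(\lambda)\in\C$, the class of $\lambda$ for $\sim$ is finite, and $\lambda$ is the only dominant weight in this class.
\end{lm}

\noindent{\bf Proof.} Let $I=k[\Lambda]^W$, and let $G\subset I$ be the subalgebra spanned by the characters of the objects of $\C$. Let $I_r$ consist of the invariants all of whose exponents have height at most $r$. Then $I_rI_s\subset I_{r+s}$. The dimension $d(r)$ of $I_r$ is the number of dominant weights of height at most $r$. By \eqref{halfspace}, $d(r)$ is asymptotic to a positive multiple of $r^\theta$.

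By Lemma \ref{deep}, there is $\lambda_0$ such that $L(\lambda_0+\lambda)\in\C$ for all dominant $\lambda$. So $G_r=G\cap I_r$ has dimension at least $d(r-\hgt\lambda_0)$. If $0\ne a\in I_s$ and $r$ is large, the subspaces $G_r$ and $aG_r$ of $I_{r+s}$ have dimensions adding up to more than $d(r+s)$, and hence meet non-trivially. Thus $G$ and $I$ have the same field of fractions. Since $I$ is finitely generated, there is $0\ne F\in G$ with $G[F^{-1}]=I[F^{-1}]$.

Suppose that $F(t_\lambda)\ne0$ and $\mu\sim\lambda$. Then all elements of $I$ take the same value at $t_\lambda$ and $t_\mu$, so $t_\mu=wt_\lambda$ for some $w\in W$. This means that $\langle\mu-w\lambda,-\rangle=(w\rho)\rho^{-1}$. By non-degeneracy, $\mu-w\lambda$ depends only on $w$, and it is zero for $w=1$. So there are finitely many such $\mu$. If $w\neq 1$, there is $\beta\in\Phi_+$ with $w^{-1}\beta\in-\Phi_+$, and then $\beta^\vee(\mu)<0$ as soon as $\lambda$ is deep enough. \qed

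\medbreak
We fix such $n$ and $F$, and call $\lambda$ \emph{generic} if it is $n$-deep and $F(t_\lambda)\ne0$.

\begin{lm}\label{dense}
Let $\Gamma$ be a monoid of dominant weights that generates the group $\Lambda$, and let $\Omega\subset\Lambda$ be finite. There is $\lambda\in\Gamma$ such that all elements of $\lambda+\Omega$ are generic and lie in $\Gamma$.
\end{lm}

\noindent{\bf Proof.} Writing the elements of $\Omega$ as differences of elements of $\Gamma$, we find $\lambda_1\in\Gamma$ with $\lambda_1+\Omega\subset\Gamma$. No coroot vanishes on $\Gamma$, so $\Gamma$ contains a $1$-deep element. Adding a multiple of it, we may assume that $\lambda_1+\Omega$ consists of $n$-deep weights. The function
\[
\gamma\mapsto\prod_{\nu\in\Omega}F(t_{\lambda_1+\nu+\gamma})
\]
on $\Gamma$ is a non-trivial linear combination of the characters $\langle-,\mu\rangle$, $\mu\in\Lambda$, since $k[\Lambda]$ is a domain. These characters of $\Gamma$ are distinct, hence linearly independent. So the function is non-zero at some $\gamma\in\Gamma$, and $\lambda=\lambda_1+\gamma$ has the required property. \qed

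\medbreak
In particular, taking for $\Gamma$ all dominant weights, we see that there are infinitely many generic weights.

\begin{pr}\label{typical}
Let $\lambda$ be generic.
\begin{enumerate}
\item $L(\lambda)$ is an injective $H$-comodule.
\item Let $X\in\C$ be such that $\lambda+\nu$ is generic for all weights $\nu$ of $X$. Then $X\ot L(\lambda)$ is a direct sum of modules $L(\lambda+\nu)$, with $\nu$ a weight of $X$.
\item $(\ch L(\lambda))(\rho)=0$.
\end{enumerate}
\end{pr}

\noindent{\bf Proof.} (1) Consider an exact sequence $0\to L(\lambda)\to Y\to L(\mu)\to0$ in $\C$. If $\mu\neq\lambda$, then $\mu\not\sim\lambda$, and some $z_X$ splits the sequence. If $\mu=\lambda$, a vector of weight $\lambda$ outside the submodule is a highest weight vector, and it generates a complement. So $L(\lambda)$ is injective in $\C$, and hence among all comodules.

(2) Let $v$ be the highest weight vector of $L(\lambda)$. Then $X\ot v$ generates $X\ot L(\lambda)$. A composition series of $X$ over $U^0U^+$ therefore gives a filtration of $X\ot L(\lambda)$ whose factors are quotients of Verma modules $M(\lambda+\nu)$. By Lemma \ref{separate}, all composition factors are of the form $L(\lambda+\nu)$. They are injective by (1).

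(3) The class of $\lambda$ is finite, and the multiplicities of the simple modules in the Verma modules of this class form a unitriangular matrix. So $\ch L(\lambda)$ is a finite combination of characters of Verma modules. By (F1) there is $a\in k[\Lambda]$ with
\[
\ch L(\lambda)\prod_{\beta\in\Phi_+}(1-\xi^{-\beta})=a\prod_{\beta\in\Sigma_+\setminus\Phi}P_{-\beta}.
\]
Choose $\alpha_i\notin\Phi$. The prime element $p=1-q_{ii}\xi^{-\alpha_i}$ of $k[\Lambda]$ divides $P_{-\alpha_i}$. It divides no $1-\xi^{-\beta}$ with $\beta\in\Phi_+$, because $\beta$ is not a multiple of $\alpha_i$. So $p$ divides $\ch L(\lambda)$, and $p(\rho)=0$. \qed

\medbreak
\noindent{\bf Proof of Theorem \ref{B} (1) and (2).} We begin with (2). Let $K$ be a Hopf subalgebra of $H$, and let $\mathcal D\subset\C$ be its category of finite dimensional comodules. The set $\Gamma=\{\lambda:L(\lambda)\in\mathcal D\}$ is a monoid of dominant weights. If $\Gamma=0$, all objects of $\mathcal D$ are concentrated in weight $0$, so they are trivial and $K=k$. Assume that $\Gamma\ne0$.

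We claim that $\alpha_i\in\Z\Gamma$ whenever $\langle\alpha_i,\Z\Gamma\rangle\ne1$. Indeed, take $\lambda\in\Gamma$ with $\langle\alpha_i,\lambda\rangle\ne1$. By \eqref{rank1}, $\lambda-\alpha_i$ is a weight of $L(\lambda)$. So $2\lambda-\alpha_i$ has multiplicity $2$ in $L(\lambda)\ot L(\lambda)$, and at most $1$ in $L(2\lambda)$. Since $2\lambda$ has multiplicity $1$, the module $L(2\lambda-\alpha_i)$ is a composition factor of $L(\lambda)\ot L(\lambda)$. This proves the claim.

By the claim and non-degeneracy, the set of $i$ with $\alpha_i\in\Z\Gamma$ is not empty. By the claim again, it contains the neighbours of each of its elements. The diagram is connected, so $\Z\Gamma=\Lambda$.

Now let $X\in\C$. Apply Lemma \ref{dense} to the set formed by $0$ and the weights of $X$. By Proposition \ref{typical}(2), we obtain $L=L(\lambda)\in\mathcal D$ with $X\ot L\in\mathcal D$. As $X$ embeds in $X\ot L\ot L^*$, we get $X\in\mathcal D$. Thus $K=H$.

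We turn to (1). By Proposition \ref{typical}(1), $H$ is co-Frobenius. It has infinitely many simple comodules, so it is infinite dimensional. Let $L=L(\lambda)$ with $\lambda\ne0$ generic. If $\C$ were semisimple, the trivial object would be a direct summand of $L^*\ot L$ with multiplicity one, and then $\mathrm{ev}_L\eta_L\ne0$. This contradicts Proposition \ref{typical}(3). Finally $L^{**}\simeq L$, so the coefficients of $L\oplus L^*$ generate, as an algebra, a Hopf subalgebra. By (2) it is $H$.

These arguments depend only on the monoidal category $\C$, so the conclusions hold for all Hopf algebras monoidally equivalent to $H$. \qed

\section{Finite dimensional comodule algebras}\label{alg}

An algebra in $\C$ is a finite dimensional $H$-comodule algebra, and in particular a $\Lambda$-graded $U$-module algebra. We denote its multiplication by $m$. The next lemma is the central step of the paper.

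\begin{lm}\label{key}
Let $A$ be an algebra in $\C$, and let $\varphi:A\to k$ be a homomorphism of $k$-algebras whose kernel contains no non-zero $U$-submodule. Then $A=k$. In particular, a simple algebra in $\C$ that admits an algebra homomorphism to $k$ is $k$.
\end{lm}

\noindent{\bf Proof.} Homogeneous elements of non-zero weight are nilpotent, so $\varphi$ kills them. Hence $\varphi(g'_\nu a)=\varphi(a)$ for all $\nu$ and $a$.

For $u\in U^-$ we can write $\Delta(u)=\sum u^{(1)}\ot g'_{\nu}u^{(2)}$, where $u^{(1)},u^{(2)}\in U^-$ are homogeneous and $-\nu$ is the degree of $u^{(1)}$. The map $u\mapsto\sum u^{(1)}\ot u^{(2)}$ is the braided comultiplication of $U^-$, for which $U^-$ is the Nichols algebra with matrix $(q_{ij}^{-1})$. Its graded dual $\mathfrak B$ is thus a Nichols algebra of diagonal type with root system $\Sigma$. Define
\[
\psi:A\to\mathfrak B,\qquad \psi(a)(u)=\varphi(ua).
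\]
This map preserves the $\Lambda$-gradings. It is an algebra map, because $\varphi(u(ab))=\sum\varphi(u^{(1)}a)\varphi(u^{(2)}b)$. Its image is a one-sided coideal, because $\psi(a)(uu')=\psi(u'a)(u)$.

By (F4), the Hilbert series of $\psi(A)$ is $\prod_{\beta\in\Sigma_+\setminus\Sigma^+_\Pi}P_\beta$ for some simple system $\Pi$. Consequently $\hgt_\Pi(\mu)<0$ for each non-zero degree $\mu$ occurring in $\psi(A)$. On the other hand $\psi(A)$ is finite dimensional, so $\Phi_+\subset\Sigma^+_\Pi$. By \eqref{halfspace}, no non-zero dominant weight occurs in $\psi(A)$.

Suppose that $A$ has a non-zero weight. By $W$-invariance and \eqref{halfspace}, it has a weight of positive height. Take a weight $\lambda$ of maximal height and $0\ne a\in A_\lambda$. Then $a$ is a highest weight vector, $\lambda$ is dominant and non-zero, and $Ua=U^-a$. By hypothesis $\varphi(Ua)\ne0$, so $\psi(a)\ne0$. This is a contradiction. Hence $A$ is a trivial $U$-module. Then $\ker\varphi$ is a submodule, so it is zero.

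For the last assertion, note that the largest submodule $\{a:\varphi(Ua)=0\}$ contained in $\ker\varphi$ is an ideal. \qed

\medbreak
\noindent{\bf Proof of Theorem \ref{B} (3).} A finite dimensional right coideal subalgebra is an algebra in $\C$. The counit does not vanish on any non-zero right coideal, so Lemma \ref{key} applies with $\varphi=\varepsilon$. The antipode exchanges left and right coideal subalgebras. \qed

\medbreak
An algebra in $\C$ is \emph{commutative} if $mc=m$.

\begin{pr}\label{comm}
The only commutative simple algebra in $\C$ is $k$.
\end{pr}

\noindent{\bf Proof.} Let $Z$ be such an algebra, and let $J$ be a maximal ideal of the underlying $k$-algebra. The divisible group $T$ permutes the finitely many maximal ideals, so it fixes each of them. Hence $J$ is graded, and $\bar Z=Z/J$ is a $\Lambda$-graded matrix algebra.

Let $\mu$ be a weight of $\bar Z$ of maximal height, and let $y\in Z_\mu$ have non-zero image $\bar y$. By \eqref{braid} and the choice of $\mu$,
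\begin{equation}\label{normal}
\bar x\bar y=\chi(\lambda,\mu)\,\bar y\bar x\qquad\text{for all }x\in Z_\lambda,\ \lambda\in\Lambda.
\end{equation}
So $\bar y\bar Z$ is a non-zero two-sided ideal, and $\bar y$ is invertible. It is then not nilpotent, so $\mu=0$. Thus all non-zero weights of $\bar Z$ have negative height. The corresponding components span a nilpotent ideal, which must be zero. Now \eqref{normal} says that $\bar Z$ is commutative, so $\bar Z=k$. We conclude by Lemma \ref{key}. \qed

\medbreak
We recall some generalities from \cite{VZ}. For an algebra $A$ in $\C$, let $A^{\rm op}$ be $A$ with multiplication $mc$, and let $A^e=A\ot A^{\rm op}$ be the braided tensor product. An $A$-bimodule $Y$ in $\C$ is the same as a left $A^e$-module in $\C$, the second factor acting by $c_{A,Y}$ followed by the right action. The bimodule $A$ gives a morphism of algebras in $\C$
\[
\Theta:A^e\to\End_k(A)\simeq A\ot A^*,\qquad\Theta(a\ot b)(x)=a\cdot mc(b\ot x).
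\]

\noindent{\bf Proof of Theorem \ref{Cc}.} Let $A$ be simple. We show in three steps that $\Theta$ is bijective.

\emph{Step 1. The subspace $Z=\{z\in A:\ mc(b\ot z)=bz\text{ for all }b\in A\}$ is $k1$.}

The map $D=mc-m$ is $U$-linear, so $D(b\ot uz)=u_2D(\Ss^{-1}(u_1)b\ot z)$ for $u\in U$. Hence $Z$ is a submodule. If $z,z'\in Z$ and $c(b\ot z)=\sum z_i\ot b_i$, then
\[
mc(b\ot zz')=\sum z_i\cdot mc(b_i\ot z')=\sum z_ib_iz'=bzz'.
\]
So $Z$ is a subalgebra, and it is commutative in $\C$. Let $J$ be a nilpotent costable ideal of $Z$. Then $JA=mc(A\ot J)=AJ$ is a nilpotent costable ideal of $A$, so $J=0$. By (S1) and Proposition \ref{comm}, $Z$ is a product of copies of $k$ with trivial action. The braiding with an invariant element is the flip, so the idempotents of $Z$ are central in $A$ and generate costable ideals. As $A$ is simple, $Z=k1$.

\emph{Step 2. The image $B$ of $\Theta$ is a Frobenius algebra.}

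Let $J\neq0$ be a costable ideal of $B$. The span $JA$ of the values of the operators in $J$ is a non-zero sub-bimodule of $A$ in $\C$, so $JA=A$. Therefore a product of non-zero costable ideals of $B$ is non-zero. By (S1), $B$ is simple, and by (S2) it is Frobenius.

\emph{Step 3. $\Theta$ is bijective.}

Let $h:A\to A$ be a $k$-linear map commuting with $B$. It commutes with left multiplications, so $h(x)=xz$ with $z=h(1)$. Evaluating $h\,\Theta(1\ot b)=\Theta(1\ot b)\,h$ at $1$ gives $bz=mc(b\ot z)$. By Step 1, $\End_B(A)=k$. In particular $A$ is an indecomposable $B$-module.

The $B$-module $A$ is faithful and $B$ is self-injective, so $B$ is a direct summand of a power of $A$. By the Krull--Schmidt theorem, $B\simeq A^r$ for some $r$. Comparing endomorphism rings gives $\dim B=r^2$, while $\dim B=r\dim A$. Hence $\dim B=(\dim A)^2$, and $\Theta$ is bijective.

\smallskip
The same proof applies to the inverse braiding, so $A$ is Azumaya in the sense of \cite{VZ}. The functor $X\mapsto A\ot X$ is an equivalence from $\C$ to the left $A\ot A^*$-modules in $\C$. Through $\Theta$, it becomes an equivalence onto the $A$-bimodules. The right action on $A\ot X$ is $(m\ot\id)(\id\ot c_{A,X}^{-1})$, and the canonical isomorphisms $(A\ot X)\ot_A(A\ot Y)\simeq A\ot X\ot Y$ make the functor monoidal. \qed

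\section{Co-Frobenius Hopf algebras that are not elementary}\label{main}

In this section $H'$ denotes a Hopf algebra monoidally equivalent to $H$.

\begin{pr}\label{coinv}
Let $\pi:H'\to Q$ be a Hopf algebra map such that $R=(H')^\pi$ is finite dimensional. Then $R=k$.
\end{pr}

\noindent{\bf Proof.} The space $R$ is a right coideal subalgebra of $H'$, and $\Ss(h_1)rh_2\in R$ for $r\in R$, $h\in H'$. So every right $R$-module $M$ in the category of $H'$-comodules has a left action of $R$, given by
\[
r\cdot y=y_0\,\bigl(\Ss(y_1)\,r\,y_2\bigr),\qquad r\in R,\ y\in M.
\]
It is a standard and direct computation that this makes $M$ an $R$-bimodule in the category of comodules. By the formula, a colinear map of right modules is automatically a map of bimodules.

The counit does not vanish on non-zero right coideals, so $R$ has no non-zero nilpotent costable ideal. Also, the trivial comodule occurs only once in the socle of $R$. We now transport everything to $\C$ by the given equivalence. By (S1), $R$ is a product of simple algebras in $\C$. There is just one factor, because the unit of each factor spans a trivial subobject. So Theorem \ref{Cc} applies to $R$.

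Let $L$ be a simple object of $\C$. The free right module $L\ot R$, with the left action above, is isomorphic to the bimodule $R\ot Y$ for some $Y\in\C$. Comparing characters in the domain $k[\Lambda]$ gives $\ch Y=\ch L$, so $Y\simeq L$. Hence for all simple $L$ and $L'$,
\begin{align*}
\Hom_\C(L',L\ot R)&\simeq\Hom_{R}(L'\ot R,L\ot R)\\
&\simeq\Hom_{R\text{-}R}(R\ot L',R\ot L)\simeq\Hom_\C(L',L).
\end{align*}
Thus the socle of $L\ot R$ is $L$. By Lemma \ref{dense} and Proposition \ref{typical}(2), we can choose $L$ so that $L\ot R\simeq R\ot L$ is semisimple. Then $L\ot R\simeq L$, and $R=k$. \qed

\medbreak
Trivial coinvariants do not in general force a map to be injective, as restriction to a Borel subgroup shows. They do in the cases we need.

\begin{lm}\label{injective}
Let $E$ be a Hopf algebra, and let $\pi:E\to Q$ be a surjective map of left $E$-module coalgebras with $E^\pi=k$. If $Q$ is cosemisimple, or finite dimensional, or a co-Frobenius Hopf algebra, then $\pi$ is bijective.
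\end{lm}

\noindent{\bf Proof.} In each case $Q$ is projective as a right comodule over itself. This is clear in the first case and was recalled in the Introduction for the third. In the second case, $Q^*$ is a finite dimensional one-sided coideal subalgebra of the weakly finite Hopf algebra $E^\circ$. So it is Frobenius by (S3), and the assertion follows.

For a right $Q$-comodule $Y$, consider the natural map
\[
\kappa_Y=\id\ot\varepsilon:Y\,\square_Q\,E\to Y.
\]
If $Y$ comes from an $E$-comodule, then $y\ot b\mapsto y_0\ot y_1b$ is an isomorphism $Y\ot E^\pi\to Y\,\square_Q\,E$, with inverse $y\ot x\mapsto y_0\ot\Ss(y_1)x$. Since $E^\pi=k$, the map $\kappa_Y$ is bijective for such $Y$, and hence also for their direct summands over $Q$. By projectivity, $Q$ is a direct summand of $E$. So $\kappa_Q$ is bijective. Under the identification $Q\,\square_Q\,E\simeq E$, the map $\kappa_Q$ is $\pi$. \qed

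\medbreak
\noindent{\bf Proof of Theorem \ref{B} (4).} Let $\pi$ be a Hopf algebra map from $H'$ to a co-Frobenius Hopf algebra, with finite dimensional coinvariants. These are trivial by Proposition \ref{coinv}. The image of $\pi$ is co-Frobenius, so Lemma \ref{injective} applies. \qed

\medbreak
\noindent{\bf Proof of Theorem \ref{A}.} Let $\mathcal N$ be the class of co-Frobenius Hopf algebras that have no Hopf subalgebra monoidally equivalent to $H$. As $H\notin\mathcal N$, it is enough to show that $\mathcal N$ has the closure properties of Definition \ref{elem}. By Theorem \ref{B}(1), $\mathcal N$ contains the finite dimensional and the cosemisimple Hopf algebras. Suppose that $E$ is obtained from members of $\mathcal N$ as in one of (E1)--(E4), and that it contains a Hopf subalgebra $H'$ monoidally equivalent to $H$. We derive a contradiction.

Observe first that if $K\in\mathcal N$ is a Hopf subalgebra of $E$, then $K\cap H'\ne H'$. By Theorem \ref{B}(2),
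\begin{equation}\label{cap}
K\cap H'=k.
\end{equation}

(E1) The coinvariants of $\pi|_{H'}$ are $E^\pi\cap H'$. They are finite dimensional, by hypothesis or by \eqref{cap}. By Theorem \ref{B}(4), $H'$ embeds in $Q$. This contradicts $Q\in\mathcal N$.

(E2) Let $\pi:E\to E/EK^+$ be the projection. Faithful flatness gives $E^\pi=K$, see \cite[Theorem 1]{Ta}. By \eqref{cap}, $\pi|_{H'}$ has trivial coinvariants. Its image is a quotient left $H'$-module coalgebra of $H'$, and is finite dimensional or cosemisimple. By Lemma \ref{injective}, $H'$ itself is finite dimensional or cosemisimple. This contradicts Theorem \ref{B}(1).

(E3) Hopf subalgebras correspond to full subcategories of finite dimensional comodules closed under direct sums, subquotients, tensor products and duals. So $\mathcal N$ is stable under monoidal equivalence.

(E4) Being finitely generated, $H'$ lies in one member of the directed union. This contradicts \eqref{cap}. \qed

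\section{Some applications}\label{appl}

The Hopf socle of \cite{AD} is a cosemisimple Hopf subalgebra. The Hopf coradical of \cite{AC} is the Hopf subalgebra generated by the coradical. Both were introduced to break a Hopf algebra into simpler pieces. By Theorem \ref{B}, neither does so here.

\begin{co}
If $H'$ is monoidally equivalent to $H_\chi$, then its Hopf socle is $k$ and its Hopf coradical is $H'$. \qed
\end{co}

The next statement follows from Theorem \ref{B}(1), (2) and (4). It says that $H_\chi$ has no ``even part'' on either side.

\begin{co}
If $H'$ is monoidally equivalent to $H_\chi$, then $k$ is its only cosemisimple Hopf subalgebra. Every Hopf algebra map from $H'$ to a cosemisimple Hopf algebra has infinite dimensional coinvariants. \qed
\end{co}

Call a tensor category \emph{Morita equivalent} to $\C$ if it is monoidally equivalent to the category of bimodules over a simple algebra in $\C$. Theorems \ref{A} and \ref{Cc} give:

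\begin{co}
Every tensor category Morita equivalent to $\C$ is monoidally equivalent to $\C$. In particular, it is not the category of finite dimensional comodules of an elementary Hopf algebra. \qed
\end{co}

\section{Examples from Nichols algebras of diagonal type}\label{examples}

Mixed bicharacters can be read off Heckenberger's classification \cite{H2}; the roots are listed in \cite{AA}. In the first two examples below we check the conditions directly. We use that, when there are finitely many simple systems, $\Sigma$ is their union \cite{H1,HS}. Throughout, $q\in k^\times$ is not a root of one.

\begin{ex}[Type $\mathfrak{osp}(2m+1|2n)$]
Let $m,n\ge1$ and $\theta=m+n$. Let $\Lambda$ have basis $\epsilon_1,\dots,\epsilon_\theta$. Put $\chi(\epsilon_i,\epsilon_j)=1$ for $i\ne j$ and $\chi(\epsilon_i,\epsilon_i)=p_i$, where $p_i=-q^{-1}$ for $i\le n$ and $p_i=q$ for $i>n$. Take $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<\theta$, and $\alpha_\theta=\epsilon_\theta$.

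For any ordering of the $p_i$, the integers $m_{\beta\gamma}$ are those of the Cartan matrix of type $B_\theta$. So the simple systems are the images of $\Pi_0$ under signed permutations, and $\Sigma=\{\pm\epsilon_i,\ \pm\epsilon_i\pm\epsilon_j\}$. We have $q_\beta=-1$ for $\beta=\pm\epsilon_i\pm\epsilon_j$ with $i\le n<j$. The remaining roots form $\Phi$, which has type $B_n\times B_m$. Hence $\chi$ is mixed.

For $m=n=1$ this is the example in the Introduction. The procedure of Lemma \ref{deep} shows that $L(\epsilon_1)$ has lowest weight $-\epsilon_1$. It follows that this module is self-dual of dimension $5$, with weights $0,\pm\epsilon_1,\pm\epsilon_2$. By Theorem \ref{B}(2), $H_\chi$ is generated as an algebra by its $25$ matrix coefficients.
\end{ex}

By the proof of Lemma \ref{separate}, the Grothendieck ring of $\C$ has transcendence degree $\theta$. So this family already gives infinitely many examples that are pairwise not monoidally equivalent.

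\begin{ex}[Type $\mathfrak{br}(2)$]
Let $\zeta$ be a primitive cube root of one, and let $q_{11}=\zeta$, $q_{22}=q$, $q_{12}q_{21}=q^{-1}$. The reflection at $\alpha_2$ preserves these scalars, and the reflection at $\alpha_1$ replaces $q$ by $\zeta q^{-1}$. All Cartan matrices are of type $B_2$. The positive roots are $\alpha_1$, $2\alpha_1+\alpha_2$, $\alpha_1+\alpha_2$, $\alpha_2$, with $q_\beta$ equal to $\zeta$, $\zeta q^{-1}$, $\zeta$, $q$ respectively. Hence $\chi$ is mixed. This braiding is related to the Brown Lie algebra in characteristic $3$, see \cite{AA}, rather than to a complex Lie superalgebra.
\end{ex}

\begin{ex}[Type $D(2,1;\alpha)$]
Let $r\in k^\times$ be such that $r$ and $qr$ are not roots of one. Let $q_{11}=q$, $q_{22}=-1$, $q_{33}=r$, $q_{12}q_{21}=q^{-1}$, $q_{23}q_{32}=r^{-1}$ and $q_{13}q_{31}=1$. There are seven positive roots \cite{AA}. Four of them have $q_\beta=-1$, and $\Phi_+=\{\alpha_1,\ \alpha_3,\ \alpha_1+2\alpha_2+\alpha_3\}$. This is a family of mixed bicharacters with two parameters.
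\end{ex}

Question \ref{qACE} leaves the sort of extension open, and Theorem \ref{A} answers it for the constructions in Definition \ref{elem}. We end with a weaker form of finiteness that our results do not rule out. One may ask for a non-zero finite dimensional comodule algebra $A$, not necessarily contained in the Hopf algebra, whose category of relative Hopf modules is semisimple. For $H_\chi$ such an $A$ has no algebra homomorphism to $k$: otherwise, by Lemma \ref{key}, it would have $k$ as a quotient in $\C$, and $\C$ would be semisimple.

\begin{que}
Let $E$ be a co-Frobenius Hopf algebra whose only Hopf subalgebras are $k$ and $E$. Is there a non-zero finite dimensional $E$-comodule algebra with a semisimple category of relative Hopf modules?
\end{que}

\end{document}
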